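\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\UNIF}{\textup{UNIF}}
\newcommand{\FUN}{\textup{FUN}}
\newcommand{\CONST}{\textup{CONST}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\problem}[3]{\par\medskip\noindent
  \begin{tabularx}{\textwidth}{@{\quad}lX}
  \multicolumn{2}{@{\quad}l}{\textsc{#1}}\\
  \textbf{Input:} & #2\\
  \textbf{Question:} & #3
  \end{tabularx}\par\medskip}

\title{On the Complexity of the Minimum Share Size Problem\\ in Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether an access structure has a perfect secret-sharing scheme of a given size, for a one-bit secret, is NEXPTIME-complete. For the total size of the shares, this holds already when the access structure is a graph. For the size of the largest share, it holds for every fixed bound of at least four bits, with the structure given by its minimal authorized sets. Applebaum and Nir had shown coNP-hardness for structures given by monotone formulas. It follows unconditionally that neither optimum is computable in polynomial time. Unless EXPTIME equals NEXPTIME, this remains true when the input is the whole truth table. The reduction starts from a tiling problem and passes through systems of independence and functional dependence constraints on uniform bits.
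\end{abstract}

\section{Introduction}
A secret-sharing scheme distributes shares of a secret among a set of parties, so that the authorized sets of parties can recover the secret and all other sets learn nothing about it. The family of authorized sets is called the \emph{access structure}. Every monotone family can be realized~\cite{isn}, and the central question of the area is how long the shares have to be (see the survey~\cite{beimel}). The best general lower bound on the total length for $n$ parties is $\Omega(n^2)$, due to Williamson~\cite{williamson}, who improved a bound of Csirmaz~\cite{csirmaz-total} by a logarithmic factor. The known general constructions are exponential. Much work has therefore gone into finding the optimum for particular structures, by decompositions on one side and linear programming on the other~\cite{bdsv,fkmp}. A standard test case is that of \emph{graphs}, where the parties are the vertices and a set is authorized iff it contains an edge.

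Applebaum and Nir~\cite{an} raised the question of how hard it is to find the optimal share size of a given structure, for a one-bit secret. For structures given by monotone formulas they proved coNP-hardness, even of approximation within a polynomial factor; the examples of~\cite{williamson} remove a logarithmic loss from their gap. For truth tables they proved, under cryptographic assumptions, that either every slice function has a scheme of polynomial size or small and large share size cannot be told apart efficiently. To our knowledge, no hardness beyond coNP was known for formulas, and the complexity for graphs was undetermined. Exhaustive search gives an upper bound of NEXPTIME. If the alphabet of the secret is allowed to vary, the situation is different: K\"uhne and Yashfe~\cite{ky} showed that recognizing entropic matroids, which correspond to ideal schemes, is undecidable.

We show that the upper bound is tight. Minimizing the total share size is NEXPTIME-complete even for graphs, and so is deciding whether an explicitly listed structure has a scheme with four-bit shares. This gives an unconditional lower bound for both problems, as well as hardness for truth tables under a worst-case assumption. The lower bounds apply to all perfect schemes, linear or not. They concern the exact optimum, apart from a gap of $5/4$ for the largest share, and we do not improve the approximation gaps of~\cite{an}.

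\section{Problem statement}\label{sec:statement}
All random variables take finitely many values, and a \emph{bit} takes values in $\F$. For a family $(X_p)$ and a set $U$ of indices we write $X_U=(X_p)_{p\in U}$. Equalities and functional dependencies between random variables are meant with probability one.

An access structure $\Gamma$ is an upward closed family of nonempty subsets of a finite set of parties. It is \emph{generated} by a family of sets if it is the upward closure of that family. A monotone formula describes the structure whose parties are its variables and whose authorized sets are its satisfying assignments. Graphs correspond to DNFs with two variables per term.

A \emph{scheme} for $\Gamma$ consists of a uniform bit $S$ and shares $X_p$, one for each party, jointly distributed so that
\begin{itemize}
\item $S$ is a function of $X_U$ for every $U\in\Gamma$,
\item $S$ is independent of $X_U$ for every $U\notin\Gamma$.
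\end{itemize}
The \emph{size} of a share is the least integer $\ell$ such that it takes at most $2^\ell$ values. It is an upper bound on the entropy of the share. We study two problems.

\problem{Total Share Size}{An access structure $\Gamma$ given by a monotone formula, an integer $K$.}{Does $\Gamma$ have a scheme in which the sizes of the shares add up to at most $K$?}

\problem{Maximum Share Size}{An access structure $\Gamma$ given by a monotone formula, an integer $c$.}{Does $\Gamma$ have a scheme in which every share has size at most $c$?}

\begin{theorem}\label{thm:main}
\textsc{Total Share Size} and \textsc{Maximum Share Size} are NEXPTIME-complete under polynomial-time many-one reductions. The first remains so when $\Gamma$ is a graph. The second remains so for every fixed $c\ge4$, with $\Gamma$ given by the list of its minimal authorized sets.
\end{theorem}

\begin{corollary}
The following statements hold.
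\begin{enumerate}
\item Neither problem is in NP. No polynomial-time algorithm approximates the optimal maximum share size within a factor smaller than $5/4$.
\item Unless $\mathrm{EXPTIME}=\mathrm{NEXPTIME}$, neither optimum can be computed from the truth table of $\Gamma$ in time polynomial, or even quasi-polynomial, in the length of the table.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement follows from the nondeterministic time hierarchy theorem and the case $c=4$. For the second, the truth table of a formula can be written out in exponential time, so such an algorithm would put one of the two problems in EXPTIME.
\end{proof}

We reduce from the following NEXPTIME-complete problem~\cite[Exercise 7.2.2]{lp}.

\problem{Bounded Tiling}{A finite set $T$ of tiles, relations $E_h,E_v\subseteq T^2$, a tile $t_0$, an integer $k$ in binary.}{Is there a map $\tau:\{0,\dots,k-1\}^2\to T$ with $\tau(0,0)=t_0$ such that $(\tau(i,j),\tau(i+1,j))\in E_h$ and $(\tau(i,j),\tau(i,j+1))\in E_v$ wherever these are defined?}

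The reduction goes through an intermediate problem about random bits $w_1,\dots,w_N$. For a nonempty set $J\subseteq\{1,\dots,N\}$ and an index $k\notin J$, define the constraints
\begin{align*}
\UNIF(J)&:\ w_J\text{ is uniform on }\F^J,\\
\FUN(J;k)&:\ w_J\text{ is uniform on }\F^J\text{ and }w_k\text{ is a function of }w_J.
\end{align*}

\problem{Uniform Bit System}{A list of variables $w_1,\dots,w_N$ and a list of $\UNIF$ and $\FUN$ constraints.}{Are there jointly distributed bits $w_1,\dots,w_N$, each of them uniform, which satisfy all the constraints?}

Section~\ref{sec:first} reduces \textsc{Bounded Tiling} to this problem, and Section~\ref{sec:second} reduces this problem to \textsc{Total Share Size} on graphs. Membership in NEXPTIME is shown in Section~\ref{sec:upper}. Section~\ref{sec:constant} treats a fixed bound on the largest share.

\section{First part of the reduction}\label{sec:first}
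The closest earlier result to this part is due to Makowski~\cite{makowski}. Building on an encoding of tilings by Li~\cite{li}, he proved that conditional independence implication is co-NEXPTIME-hard for binary variables. That encoding uses biased bits and uniform variables on three values. Our access structures can only express the two constraints above, on uniform bits, so we give a separate reduction.

We write constraints with variables in place of their indices. We also allow, temporarily, the constraint $\CONST(q)$, where $q$ is a multilinear polynomial over $\F$ of degree at most two. It says that the random variable $q(w)$ is constant, without saying which constant. There are three steps:
\begin{enumerate}
\item express the tiling problem using $\UNIF$, $\FUN$ and $\CONST$;
\item remove the quadratic terms from the $\CONST$ constraints;
\item remove the remaining, linear, $\CONST$ constraints.
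\end{enumerate}

\subsection*{Checking a tiling}
We check a tiling by querying it at two independent positions, as is usual in NEXPTIME-hardness proofs (cf.~\cite{pr}). Encode tiles by binary strings of a common length. A query $x$ consists of a bit $x_0$ and the binary encoding of a position. An answer $y$ to $x$ \emph{names} the string obtained by adding $x_0$ to every coordinate of $y$.

In polynomial time we build a circuit $C(x,y,x',y')$ of NAND gates which accepts if one of the two positions is outside the grid, and otherwise accepts iff all of the following hold:
\begin{itemize}
\item $y$ and $y'$ name tiles $t$ and $t'$;
\item $t=t_0$ if the first position is $(0,0)$, and $t=t'$ if the positions are equal;
\item $(t,t')\in E_h$ if the second position is the right neighbor of the first, and $(t,t')\in E_v$ if it is the upper neighbor.
\end{itemize}
Suppose that functions $g,g'$ satisfy $C(x,g(x),x',g'(x'))=1$ for all $x,x'$. Then the tile they name depends only on the position and is the same for both, so it defines a tiling. Conversely, a tiling gives such functions $g=g'$, which name a fixed string outside the grid. Because of $x_0$, each coordinate of $g$ is then \emph{balanced}, that is, it takes both values equally often.

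Take as \emph{primary} variables a bit $F$ and the coordinates of $x,y,x',y'$. Take a further variable $W_u$ for each node $u$ of $C$. The constraints are $\UNIF(F,x,x')$, $\FUN(x;y_i)$ and $\FUN(x';y'_i)$ for all $i$, and
\begin{align*}
&\CONST((1+F)W_u)&&\text{for each node }u,\\
&\CONST(W_u+Fz)&&\text{for each input node }u\text{ carrying the variable }z,\\
&\CONST(W_u+F+W_aW_b)&&\text{for each gate }u\text{ with inputs }a,b,\\
&\CONST(W_u+F)&&\text{for the output node }u.
\end{align*}
Multiplication by a common random bit $F$ also appears in the switch gadget of~\cite{li}. Here it serves to determine the unknown constants.

\begin{lemma}\label{lem:circuit}
If a tiling exists, these constraints can be satisfied with every primary variable uniform. If they are satisfied by any random bits, then a tiling exists.
\end{lemma}
\begin{proof}
Given a tiling, let $y=g(x)$, $y'=g(x')$, and let $W_u$ be $F$ times the value of node $u$. All the polynomials then vanish.

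Conversely, $(1+F)W_u$ vanishes when $F=1$, so it always vanishes. Hence all $W_u$ are zero when $F=0$. The remaining polynomials therefore vanish when $F=0$, and so they too always vanish. When $F=1$, this says that the $W_u$ form an accepting computation of $C$ on $(x,y,x',y')$. Every value of $(x,x')$ occurs together with $F=1$, and $y,y'$ are functions of $x,x'$ respectively. This gives a tiling.
\end{proof}

The $W_u$ need not be uniform. To fix this, introduce two new variables $z^0,z^1$ for every variable $z$, and substitute $z^0+z^1$ for $z$ in all the polynomials. Discard the variables $W_u$, and add $\CONST(z+z^0+z^1)$ for every primary $z$. Call the result $\Sigma$. From now on, every variable in a solution has to be uniform.

A solution of $\Sigma$ yields a tiling by Lemma~\ref{lem:circuit}. Given a tiling, we solve $\Sigma$ by taking the $z^0$ to be fresh independent uniform bits and $z^1=z+z^0$. In this solution, the two variables of each quadratic monomial of $\Sigma$ are independent, because they come from different variables $z$.

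\subsection*{Removing products}
We obtain multiplication from the fact that the balanced functions of three bits are nearly determined by the linear relations between them. Let $V$ be the space of multilinear polynomials in $\xi_1,\xi_2,\xi_3$ of degree at most two with no constant term, viewed as functions on $\F^3$. Let $\mathcal B$ be the set of balanced functions on $\F^3$ which vanish at $0$. A balanced function has even weight, hence no cubic term, so $\mathcal B\subseteq V$. Moreover $\mathcal B$ spans $V$, since it contains $\xi_i$ and $\xi_i\xi_j+\xi_l$ whenever $\{i,j,l\}=\{1,2,3\}$.

\begin{lemma}\label{lem:rigid}
Let $L:V\to V$ be a linear map which fixes $\xi_1,\xi_2,\xi_3$ and maps $\mathcal B$ into $\mathcal B$. Then $L(\xi_1\xi_2)=\xi_1\xi_2+\beta\xi_1+\alpha\xi_2$ for some $\alpha,\beta\in\F$.
\end{lemma}
\begin{proof}
For $d\in\F^3$ let $q_d=d_1\xi_2\xi_3+d_2\xi_1\xi_3+d_3\xi_1\xi_2$. Every $h\in V$ can be written uniquely as $q_d+\ell$ with $\ell$ a linear form, and expanding gives $h(\xi+d)=h(\xi)+h(d)$. We claim that
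\begin{equation}\label{eq:balanced}
\text{for }d\ne0,\qquad h=q_d+\ell\text{ is balanced}\iff h(d)=1.
\end{equation}
If $h(d)=1$, translation by $d$ exchanges the zeros and ones of $h$. If $h(d)=0$, then $h$ descends to a non-affine function on $\F^3/\langle d\rangle\cong\F^2$, whereas all balanced functions on $\F^2$ are affine.

Write $L(q_d)=q_{Md}+\lambda_d$, where the vector $Md$ and the linear form $\lambda_d$ depend linearly on $d$. Fix $d\ne0$. By~\eqref{eq:balanced} and the assumption on $L$,
\begin{equation}\label{eq:image}
q_{Md}+\lambda_d+\ell\text{ is balanced whenever }\ell(d)=1+q_d(d).
\end{equation}
If $Md\notin\{0,d\}$, then $\ell(Md)$ takes both values as $\ell$ ranges over these forms, which contradicts~\eqref{eq:balanced}. Thus $\F^3=\ker M\cup\ker(M+\mathrm{id})$. A vector space is not a union of two proper subspaces, so $M=0$ or $M=\mathrm{id}$.

Suppose that $M=0$. The zero function is not balanced, so $\ell=\lambda_d$ cannot satisfy the condition in~\eqref{eq:image}. Hence $\lambda_d(d)=q_d(d)=d_1d_2d_3$ for all $d\ne0$, and trivially for $d=0$. This is impossible, as $d\mapsto\lambda_d(d)$ has degree at most two. So $M=\mathrm{id}$. Taking $d=(0,0,1)$ and $\ell=\xi_3$ in~\eqref{eq:image} and using~\eqref{eq:balanced} gives $\lambda_d(d)=0$, which is the statement.
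\end{proof}

Add two new variables $\mu,\nu$ to $\Sigma$. The \emph{product gadget} of an ordered pair of variables $(a,b)$ has a variable $t_h$ for each $h\in\mathcal B$. The variables $t_{\xi_1},t_{\xi_2},t_{\xi_3}$ are $a,b,\mu$ themselves. The other ones are new and are constrained by $\FUN(a,b,\mu;t_h)$. For every subset $\mathcal B'\subseteq\mathcal B$ with sum zero we add $\CONST(\sum_{h\in\mathcal B'}t_h)$. The gadget has constant size. We denote its variable $t_{\xi_1\xi_2+\xi_3}$ by $[a,b]$.

If $(a,b,\mu)$ is uniform, then $t_h=h(a,b,\mu)$ satisfies the gadget, with $[a,b]=ab+\mu$. Conversely, in any solution $t_h$ equals $L(h)(a,b,\mu)$ plus a constant, for a unique $L(h)\in\mathcal B$. The $\CONST$ constraints say that $L$ preserves all linear relations, so it extends to a linear map on $V$. Lemma~\ref{lem:rigid} then gives
\begin{equation}\label{eq:product}
[a,b]+\mu=(a+\alpha)(b+\beta)+\text{constant}
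\end{equation}
for some \emph{shifts} $\alpha,\beta\in\F$.

The shifts may depend on the gadget, and we have to make them agree. For every variable $a$ of $\Sigma$ that occurs in a quadratic monomial, add a gadget for $(a,\nu)$ and a variable $a^+$ with $\CONST(a^++a+\nu)$. For every quadratic monomial $ab$ of $\Sigma$, add gadgets for $(a,b)$, $(a,b^+)$ and $(b,a^+)$, together with $\UNIF(a,b,\nu)$ and
\[
\CONST([a,b]+[a,\nu]+[a,b^+]+\mu),\qquad \CONST([a,b]+[b,\nu]+[b,a^+]+\mu).
\]
Finally, replace $ab$ by $[a,b]+\mu$ in the polynomials of $\Sigma$. All polynomials of the resulting system $\Sigma'$ are linear.

\begin{lemma}
$\Sigma'$ has a solution iff a tiling exists.
\end{lemma}
\begin{proof}
Given a tiling, extend the solution of $\Sigma$ described above. Take $\mu,\nu$ to be fresh independent uniform bits, put $a^+=a+\nu$, and let $t_h$ be $h$ of the three arguments in every gadget.

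Conversely, take a solution of $\Sigma'$, and let $\alpha_a$ be the shift of $a$ in $[a,\nu]$. Consider a monomial $ab$. By~\eqref{eq:product}, the first of its two $\CONST$ constraints says that
\[
(a+\alpha)(b+\beta)+(a+\alpha_a)(\nu+\beta')+(a+\alpha'')(b+\nu+\beta'')
\]
is constant, where $\alpha,\beta$ are the shifts of $[a,b]$ and $\beta',\alpha'',\beta''\in\F$. The quadratic terms cancel. Since $(a,b,\nu)$ is uniform, the coefficients of $b$ and $\nu$ must vanish, so $\alpha=\alpha''=\alpha_a$. The second constraint gives $\beta=\alpha_b$ in the same way. Thus $[a,b]+\mu$ differs from $(a+\alpha_a)(b+\alpha_b)$ by a constant. Adding constants to variables does not affect $\UNIF$ and $\FUN$, and it changes linear terms only by constants. Replacing each $a$ by $a+\alpha_a$ therefore gives a solution of $\Sigma$.
\end{proof}

\subsection*{Final conversion}
To remove a constraint $\CONST(a_1+\dots+a_r)$, introduce new variables $z_0,\dots,z_r$ with the constraints $\FUN(z_0;z_r)$ and
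\[
\FUN(z_{i-1},a_i;z_i),\quad\UNIF(z_{i-1},z_i),\quad\UNIF(a_i,z_i)\qquad(1\le i\le r).
\]
This is the usual description of a sum by three pairwise independent variables~\cite{zy,li}. The bit $z_i$ is a function of two independent bits and is uniform given either of them, so $z_i+z_{i-1}+a_i$ is constant. The sum $z_r+z_0$ is constant too, as $z_r$ is uniform. Hence the new constraints imply the old one. If the old one holds, they are satisfied by a fresh uniform $z_0$ and $z_i=z_{i-1}+a_i$. Every step takes polynomial time, so we have proved the following.

\begin{theorem}\label{thm:bits}
\textsc{Uniform Bit System} is NEXPTIME-hard.
\end{theorem}

\section{Second part of the reduction}\label{sec:second}
We now turn an instance of \textsc{Uniform Bit System} into a graph and a bound $K$, such that the system has a solution iff the graph has a scheme of total size at most $K$.

\subsection{Preliminaries}\label{sec:prelim}
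We write $H$ for Shannon entropy in bits and $I$ for mutual information. Two lemmas let us extract bits from an arbitrary scheme. In both, $S$ is a uniform bit.

\begin{lemma}\label{lem:bit}
Let $S$ be independent of $Z$ and a function of $(X,Z)$. Then $H(X)\ge1$. If $H(X)=1$, then $X$ is uniform on two values, and when these are named $0$ and $1$, the bit $X+S$ is a function of $Z$.
\end{lemma}
\begin{proof}
We have $H(X)\ge H(X\mid Z)=H(X,S\mid Z)=1+H(X\mid S,Z)$. If $H(X)=1$, then $X$ is independent of $Z$ and is a function of $(S,Z)$. Given $Z=z$, the variables $S$ and $X$ determine each other. So $X$ is uniform on two values, which by independence do not depend on $z$. Finally, every bijection of $\F$ is a translation.
\end{proof}

The next lemma finds a common part of two variables, in the sense of G\'acs and K\"orner~\cite{gk}.

\begin{lemma}\label{lem:decoder}
Let $S$ be independent of $A$ and a function of $(A,D)$. Call a random variable $R$ \emph{admissible} if $S$ is a function of $(A,R)$ and $A$ is independent of $(D,R)$. Suppose that some admissible $R$ has $I(D;R)\le1$. Then there is a uniform bit $w$ which is a function of $D$ and of every admissible variable, and such that $w+S$ is a function of $A$.
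\end{lemma}
\begin{proof}
Write $S=\varphi(A,D)$, and let $\sigma$ be the random function $\varphi(\cdot,D)$ on the support of $A$. Let $R$ be admissible, with $S=\psi(A,R)$. Every value of $A$ occurs together with every value of $(D,R)$, so $\sigma=\psi(\cdot,R)$. Thus $\sigma$ is a function of $D$ and of each admissible $R$. Choosing $R$ as in the assumption, we get $H(\sigma)\le I(D;R)\le1$. Since $S=\sigma(A)$, Lemma~\ref{lem:bit} applies with $X=\sigma$ and $Z=A$.
\end{proof}

We also normalize the system. We may assume that every variable occurs in a $\FUN$ constraint, since we can add $\FUN(\{j\};j')$ with a new variable $w_{j'}$. Let $\mathcal J$ consist of all singletons and all nonempty initial segments of the sets $J$ that appear in the constraints. For $J\in\mathcal J$ put
\begin{align*}
\dep(J)&=J\cup\{k:\FUN(J;k)\text{ is a constraint}\},\\
\ind(J)&=\{j>\max J:J\cup\{j\}\in\mathcal J\}.
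\end{align*}
Uniform bits $w_1,\dots,w_N$ form a solution iff, for every $J\in\mathcal J$,
\begin{enumerate}
\item[(S1)] $w_j$ is independent of $w_J$ for each $j\in\ind(J)$, and
\item[(S2)] $w_{\dep(J)}$ is a function of $w_J$.
\end{enumerate}
Indeed, by induction on $|J|$, condition (S1) holds throughout $\mathcal J$ iff all $w_J$ with $J\in\mathcal J$ are uniform. If $\dep(J)$ meets $\ind(J)$ for some $J$, there is no solution. In that case we replace the system by the unsolvable system $\FUN(\{1\};2)$, $\FUN(\{2\};3)$, $\UNIF(\{1,3\})$. So we may assume that $\dep(J)\cap\ind(J)=\varnothing$ for all $J$.

\subsection{Overview of the construction}
Each variable $w_j$ is represented by a vertex $A_j$, meant to hold $S+w_j$, and a vertex $D_j$, meant to hold $w_j$. Each $J\in\mathcal J$ is represented by a vertex $R_J$, meant to hold $w_J$. An edge between $R_J$ and $A_j$ forces $R_J$ to know $w_j$. Since $R_J$ has room for only $|J|$ such bits, this gives (S2). A non-edge between them forces $w_j$ to be independent of the share of $R_J$, which gives (S1).

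The difficulty is that a scheme has to be private against \emph{every} independent set, while nonlinear relations between the $w_j$ can leak partial information about $S$. Section~\ref{sec:graph} therefore makes almost all pairs adjacent, using separate random bits. These bits take up space in the shares, which a scheme might try to use for something else. Section~\ref{sec:pins} prevents this by means of auxiliary vertices with one-bit shares, and Section~\ref{sec:extract} recovers a solution. Section~\ref{sec:final} replaces the individual bounds on the shares by one bound on their sum.

\subsection{The graph}\label{sec:graph}
The \emph{main} vertices are $A_j$ and $D_j$ for $1\le j\le N$, and $R_J$ for $J\in\mathcal J$. Pairs of distinct main vertices are of three kinds:
\begin{itemize}
\item the \emph{reading} pairs are $\{A_j,D_j\}$, and $\{A_j,R_J\}$ with $j\in\dep(J)$;
\item the \emph{free} pairs are all $\{D_i,D_j\}$, all $\{D_j,R_J\}$, and $\{A_j,R_J\}$ with $j\in\ind(J)$;
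\item all other pairs are \emph{plain}.
\end{itemize}
For each plain pair $e=\{p,q\}$ there are two more vertices $e_p,e_q$, called \emph{pins}. The edges of the graph $G$ are the reading pairs and, for each plain pair $e=\{p,q\}$, the four pairs with one end in $\{p,e_p\}$ and the other in $\{q,e_q\}$.

Let $n_p$ be the number of plain pairs that contain the main vertex $p$. The \emph{budget} of a vertex is
\[
b_p=\begin{cases}1&\text{if $p$ is a pin},\\ n_p+1&\text{if $p=A_j$ or $p=D_j$},\\ n_p+|J|&\text{if }p=R_J.\end{cases}
\]

\begin{lemma}\label{lem:complete}
If the system has a solution, then $G$ has a scheme in which every vertex $p$ has a share of size at most $b_p$.
\end{lemma}
\begin{proof}
Take a solution $w$ independent of $S$. Give $S+w_j$ to $A_j$, give $w_j$ to $D_j$, and give $w_J$ to $R_J$. For each plain pair $e=\{p,q\}$, take a fresh uniform bit $r_e$, give it to $p$ and $e_p$, and give $S+r_e$ to $q$ and $e_q$. Every edge can recover $S$; for the reading pairs this uses (S2).

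Let $U$ be an independent set. For each $e$ it sees at most one of $r_e$ and $S+r_e$. These bits are jointly uniform and independent of $(S,w)$, so we may ignore them. If $U$ contains no vertex $A_j$, the rest of its view is a function of $w$. If $U$ contains $A_j$, then it contains at most one other main vertex, namely some $R_J$ with $j\in\ind(J)$. By (S1), the pair $(S+w_j,w_J)$ is independent of $S$, and so is $S+w_j$ alone.
\end{proof}

\subsection{Pins}\label{sec:pins}
Consider any scheme for $G$. Lemma~\ref{lem:bit}, applied to the edge $\{e_p,e_q\}$, shows that each pin has a share of size at least one. For a main vertex $p$, let $\Lambda_p$ be the tuple of shares of the $n_p$ pins $e_p$.

\begin{lemma}\label{lem:pins}
Suppose that all pins have shares of size one, and let $p$ be a main vertex.
\begin{enumerate}
\item $\Lambda_p$ is a function of $X_p$.
\item Let $U$ be an independent set of main vertices such that $p\notin U$ and no plain pair joins $p$ to $U$. Then $\Lambda_p$ is uniform on $\F^{n_p}$ and independent of $(X_U,S)$.
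\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=\{p,q\}$ be plain. By Lemma~\ref{lem:bit}, the bit $X_{e_q}+S$ is a function of $X_{e_p}$. It is uniform, because $S$ is independent of $X_{e_q}$. After renaming the values of one of the two pins if necessary, we have $X_{e_q}+S=X_{e_p}$. Lemma~\ref{lem:bit} for the edge $\{e_q,p\}$ shows that this bit is a function of $X_p$, which proves the first statement.

For $\varepsilon\in\F^{n_p}$, the tuple $\Lambda_p+S\varepsilon$ lists the shares of a set containing one pin from each plain pair at $p$. The union of this set with $U$ is independent in $G$. Hence, for all $x,\lambda,\varepsilon$,
\[
\mathbf P(X_U=x,\ \Lambda_p=\lambda\mid S=0)=\mathbf P(X_U=x,\ \Lambda_p=\lambda+\varepsilon\mid S=1).
\]
So $\mathbf P(X_U=x,\Lambda_p=\lambda\mid S=s)$ depends only on $x$, which proves the second statement.
\end{proof}

\subsection{Recovering a solution}\label{sec:extract}
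\begin{lemma}\label{lem:sound}
Consider a scheme for $G$ in which all pins have shares of size one.
\begin{enumerate}
\item Every vertex $p$ of the form $A_j$ or $D_j$ has $H(X_p)\ge b_p$.
\item If all of these are equalities, then $H(X_{R_J})\ge b_{R_J}$ for every $J\in\mathcal J$.
\item If all of those are equalities as well, then the system has a solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\in\dep(J)$; for each $j$ one such choice is $J=\{j\}$. Take either $p=A_j$ and $U=\{D_j,R_J\}$, or $p=D_j$ and $U=\{A_j\}$. In both cases Lemma~\ref{lem:pins} applies and $U\cup\{p\}$ is authorized. Therefore
\begin{equation}\label{eq:tight}
H(X_p)\ge H(X_p\mid X_U)=H(X_p,S\mid X_U)\ge H(\Lambda_p,S\mid X_U)=n_p+1.
\end{equation}
This proves the first statement.

Assume that equality holds for all these vertices. Then~\eqref{eq:tight} shows that $X_{A_j}$ is independent of $(X_{D_j},X_{R_J})$ whenever $j\in\dep(J)$. Lemma~\ref{lem:pins} with $p=D_j$ and $U=\{R_J\}$ gives $H(X_{D_j}\mid X_{R_J})\ge n_{D_j}$, so $I(X_{D_j};X_{R_J})\le1$. By Lemma~\ref{lem:decoder} there are uniform bits $w_1,\dots,w_N$ such that
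\begin{itemize}
\item $w_j$ is a function of $X_{D_j}$, and of $X_{R_J}$ whenever $j\in\dep(J)$;
\item $w_j+S$ is a function of $X_{A_j}$.
\end{itemize}
If $j\in\ind(J)$, then $A_j$ and $R_J$ are not adjacent, so $(w_j+S,w_J)$ is independent of $S$. The vertices $D_1,\dots,D_N$ form an independent set, so $w$ is independent of $S$ as well. Thus $(w_j,w_J)$ and $(w_j+1,w_J)$ have the same distribution. This is (S1), and it follows that $H(w_J)=|J|$ for all $J\in\mathcal J$.

Now apply Lemma~\ref{lem:pins} with $p=R_J$ and $U=\{D_1,\dots,D_N\}$. It shows that $\Lambda_{R_J}$ is uniform and independent of $w$. Hence
\[
H(X_{R_J})\ge n_{R_J}+H(w_{\dep(J)})=b_{R_J}+H(w_{\dep(J)}\mid w_J).
\]
This proves the second statement. If $H(X_{R_J})=b_{R_J}$, the last term is zero, which is (S2).
\end{proof}

\subsection{Final construction}\label{sec:final}
Let $B=1+\sum_pb_p$. Give weight $\omega_p=B^2$ to the pins, weight $\omega_p=B$ to the vertices $A_j$ and $D_j$, and weight $\omega_p=1$ to the vertices $R_J$. Form a graph $G^*$ by replacing each vertex $p$ with $\omega_p$ pairwise non-adjacent copies, where copies of $p$ and $q$ are adjacent iff $p$ and $q$ are. Put $K=\sum_p\omega_pb_p$. Both $G^*$ and $K$ can be computed in polynomial time.

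\begin{theorem}\label{thm:graph}
The system has a solution iff $G^*$ has a scheme of total size at most $K$.
\end{theorem}
\begin{proof}
Given a solution, use Lemma~\ref{lem:complete} and give all copies of a vertex the same share.

Conversely, take a scheme for $G^*$ of total size at most $K$, and keep one copy of each vertex with the smallest share. This is a scheme for $G$ whose sizes $\ell_p$ satisfy $\sum_p\omega_p\ell_p\le K$. Every pin has $\ell_p\ge1$, and the main vertices contribute less than $B^2$ to $K$, so every pin has $\ell_p=1$. By Lemma~\ref{lem:sound}, the vertices $A_j$ and $D_j$ have $\ell_p\ge H(X_p)\ge b_p$. The vertices $R_J$ contribute less than $B$ to $K$, so these are equalities. The lemma now gives $\ell_p\ge H(X_p)\ge b_p$ for the vertices $R_J$, and again equality is forced. Its last statement provides a solution.
\end{proof}

\section{Membership in NEXPTIME}\label{sec:upper}
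A monotone formula with $L$ leaves has a scheme of total size at most $L$~\cite{bl}, so we may assume that $K<L$ or $c<L$. Guess sizes $\ell_p$ that meet the bound. Their sum $\ell$ is at most $L^2$. Then guess two sets $\Omega_0,\Omega_1\subseteq\F^{\ell}$ of share vectors, and check that
\begin{itemize}
\item for each $U\in\Gamma$, the projections of $\Omega_0$ and $\Omega_1$ to the shares of $U$ are disjoint;
\item there are probability distributions on $\Omega_0$ and $\Omega_1$ that have the same marginal on the shares of $U$ for each $U\notin\Gamma$.
\end{itemize}
The second check is the feasibility of a linear program of exponential size, so both checks take exponential time. If they succeed, the two distributions, used for $S=0$ and $S=1$, form a scheme. Conversely, the supports of any scheme that meets the bound pass both checks. Together with Theorems~\ref{thm:bits} and~\ref{thm:graph}, this proves the claims of Theorem~\ref{thm:main} about \textsc{Total Share Size}.

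\section{Conversion to constant share size}\label{sec:constant}
The budgets of $G$ grow with the system. We now allow larger minimal authorized sets, and use them to spread these shares over many parties. The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:constant}
Fix $c\ge4$. From an instance of \textsc{Uniform Bit System} one can compute, in polynomial time, the minimal authorized sets of an access structure which has a scheme with all shares of size at most $c$ iff the system has a solution.
\end{theorem}

We keep the normalization and notation of Section~\ref{sec:prelim}. The structure is built in three layers $\Gamma_0,\Gamma_1,\Gamma_2$. The first represents the variables, the second enforces lower bounds on conditional entropies, and the third raises all budgets to $c$.

\subsection*{The core}
For $e=(j,\varepsilon)$ with $1\le j\le N$ and $\varepsilon\in\F$, write $\bar e=(j,1+\varepsilon)$. The \emph{core} parties are $A_e$ and $D_e$ for every such $e$, and $R_{\delta,i}$ for every constraint $\delta=\FUN(J;k)$ and $i\in J$. Let $\mathcal D$ be the set of all $D_e$, and $\mathcal D_J$ the set of those with $j\in J$. Let $\mathcal R$ be the set of all $R_{\delta,i}$, and $\mathcal R_\delta$ the set of those belonging to $\delta$.

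For $\delta=\FUN(J;k)$, we call $\{R_{\delta,i}\}$ a \emph{reader} of $i$, and we call $\mathcal R_\delta$ a reader of $k$. Every index has a reader. The structure $\Gamma_0$ is generated by the sets
\[
\{A_e,D_e\},\qquad\{A_e,D_{\bar e}\},\qquad\{A_{j,\varepsilon}\}\cup R\quad\text{for each reader $R$ of $j$.}
\]
Suppose that $w$ is a solution, independent of $S$. Take fresh uniform bits $m_j$ and $r_e$, and put $v_{j,0}=m_j$ and $v_{j,1}=m_j+w_j$. For each $\delta=\FUN(J;k)$, choose bits $z_{\delta,i}$ uniformly subject to $\sum_{i\in J}z_{\delta,i}=m_k$. Define the \emph{payloads}
\[
A_e:\ (S+v_e,\ r_e),\qquad D_e:\ (v_e,\ S+r_{\bar e}),\qquad R_{\delta,i}:\ (v_{i,0},\ v_{i,1},\ z_{\delta,i}).
\]

\begin{lemma}\label{lem:core}
The payloads form a scheme for $\Gamma_0$.
\end{lemma}
\begin{proof}
The set $\mathcal R_\delta$ knows $m_k$ and $w_J$, hence also $w_k$. So every reader of $j$ knows $v_{j,0}$ and $v_{j,1}$, and all generating sets recover $S$.

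Let $U\notin\Gamma_0$, and let $T$ be the set of $j$ such that $U$ contains $A_{j,0}$ or $A_{j,1}$. For $j\in T$, the set $U$ contains no $D_{j,\varepsilon}$ and no reader of $j$. Flip $S$, flip $m_j$ for $j\in T$, and flip $r_{j,0},r_{j,1}$ for $j\notin T$. For each $\delta=\FUN(J;k)$ with $k\in T$, also flip $z_{\delta,i}$ for one fixed $i$ with $R_{\delta,i}\notin U$. This map preserves the joint distribution of the random choices and leaves the payloads of $U$ unchanged. So these payloads are independent of $S$.
\end{proof}

Let $Y_p$ be the payload of the core party $p$ followed by a fresh uniform bit $\kappa_p$, its \emph{key}. The budget $b_p$ is the length of $Y_p$. It is $3$ for $A_e$ and $D_e$, and $4$ for $R_{\delta,i}$.

\subsection*{Tests}
A \emph{test} is a triple $(p,Q,t)$ from the following list. Its purpose is to enforce $H(X_p\mid X_Q,S)\ge t$.
\begin{center}
\begin{tabular}{lllll}
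 & $p$ & $Q$ & $t$ & \\ \hline
(T0) & any core party & $\varnothing$ & $b_p$ & \\
(T1) & $A_e$ & $\mathcal R\cup\{D_e\}$ & $2$ & \\
(T2) & $D_e$ & $\mathcal R$ & $2$ & \\
(T3) & $D_{j,\varepsilon}$ & $\mathcal D\setminus\mathcal D_{\{j\}}$ & $3$ & \\
(T4) & $D_{j,1}$ & $\mathcal D_J\cup\{D_{j,0}\}$ & $3$ & for $J=\varnothing$ and for $j\in\ind(J)$\\
(T5) & $R_{\delta,i}$ & $\mathcal D\cup\{R_{\delta,h}:h<i\}$ & $2$ or $1$ & for $\delta=\FUN(J;k)$
\end{tabular}
\end{center}
In (T5) we take $t=1$ if $i=\max J$ and $t=2$ otherwise. No set $Q$ contains a party $A_e$, so $Q\notin\Gamma_0$. When $Y$ is built from a solution, every test has the following property:
\begin{equation}\label{eq:fresh}
\text{the last $t$ bits of $Y_p$ are jointly uniform and independent of $(Y_Q,S)$.}
\end{equation}
Indeed, the key $\kappa_p$, and the bit $r_e$ or $r_{\bar e}$ if $Y_p$ uses one, do not occur in $Y_Q$. In (T3) the bit $m_j$ does not occur there either. In (T4) we use that $w_j$ is uniform and independent of $w_J$. In (T5), any proper subfamily of the bits $z_{\delta,i}$ is uniform and independent of $(Y_{\mathcal D},S)$. In (T0) we use that the $m_j$ are fresh, that $w_i$ is uniform, and that $k\ne i$.

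Let $\mathcal O$ consist of the core parties and the tests. We call its elements \emph{owners}. For a test $\gamma=(p,Q,t)$, put $E_\gamma=\mathcal O\setminus(Q\cup\{p,\gamma\})$, which is nonempty. For each $l\in\{1,\dots,t\}$, introduce a \emph{pin} $u_{\gamma,l}$ of budget one, its \emph{partner} $\bar u_{\gamma,l}$, and a \emph{group} of parties $G_{\gamma,l}=\{g_{\gamma,l,o}:o\in E_\gamma\}$. A test owns the members of its groups, and a core party owns itself. The structure $\Gamma_1$ is generated by $\Gamma_0$ and the sets
\[
\{u_{\gamma,l},\bar u_{\gamma,l}\},\qquad\{p,u_{\gamma,l}\}\cup G_{\gamma,l},\qquad\{g_{\gamma,l,o},q\}\quad\text{for each party $q$ owned by $o$,}
\]
where $\gamma=(p,Q,t)$ ranges over the tests. The sets of the last kind ensure that an unauthorized set containing a whole group of $\gamma$ has no core parties outside $Q\cup\{p\}$.

\begin{lemma}\label{lem:tests-complete}
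If the system has a solution, then $\Gamma_1$ has a scheme in which the core parties and pins meet their budgets and all other shares have size at most $3$.
\end{lemma}
\begin{proof}
Give $Y_p$ to each core party $p$. For a test $\gamma=(p,Q,t)$, take a fresh key $\kappa_\gamma$ and fresh uniform bits $\pi_1,\dots,\pi_t$, and let $\rho_1,\dots,\rho_t$ be the last $t$ bits of $Y_p$. Give $\pi_l$ to $u_{\gamma,l}$ and $S+\pi_l$ to $\bar u_{\gamma,l}$. Give $g_{\gamma,l,o}$ the bits $\kappa_\gamma$ and $S+\kappa_o$, and a third bit. The third bits of $G_{\gamma,l}$ are chosen uniformly subject to having sum $S+\pi_l+\rho_l$. All generating sets recover $S$.

Let $U\notin\Gamma_1$. We repeatedly discard from its view bits that are uniform and independent of $S$ and of the rest of the view. First we discard the third bits of all groups not contained in $U$. Next we discard the bits of the corresponding pins and partners, since $U$ never contains both a pin and its partner.

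Suppose that $U$ contains no whole group. For each owner $o$ it sees at most one of $\kappa_o$ and $S+\kappa_o$, so these can be discarded too. What remains are the payloads of a set outside $\Gamma_0$, and Lemma~\ref{lem:core} applies.

Suppose that $U$ contains a whole group of $\gamma=(p,Q,t)$. Then it contains no party with owner in $E_\gamma$. We can discard $\kappa_\gamma$ and the bits $S+\kappa_o$ with $o\in E_\gamma$. Consider an $l$ with $G_{\gamma,l}\subseteq U$. Up to bits that can be discarded, this group contributes $S+\rho_l$ if $u_{\gamma,l}\in U$, contributes $\rho_l$ if $\bar u_{\gamma,l}\in U$, and contributes nothing otherwise. If $p\in U$, the first case is impossible and $\rho_l$ is already part of $Y_p$. If $p\notin U$, the core parties of $U$ lie in $Q$, and all these contributions can be discarded by~\eqref{eq:fresh}. Either way we are left with the keys and payloads of a set outside $\Gamma_0$, which are independent of $S$.
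\end{proof}

\begin{lemma}\label{lem:tests-sound}
In any scheme for $\Gamma_1$, the share of each pin has entropy at least one. If all these entropies equal one, then $H(X_p\mid X_Q,S)\ge t$ for every test $(p,Q,t)$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:bit} for a pin and its partner. For the second, fix a test and omit it from the subscripts. By Lemma~\ref{lem:bit}, the bit $\theta_l=X_{u_l}+S$ is a function of $X_{\bar u_l}$. It is also a function of $(X_p,X_{G_l})$, because $\{p\}\cup G_l\notin\Gamma_1$. For $0\le l\le t$ put
\[
U_l=Q\cup G_1\cup\dots\cup G_t\cup\{\bar u_1,\dots,\bar u_l\}.
\]
Neither $U_t$ nor $U_{l-1}\cup\{u_l\}$ contains a generating set. Hence $H(\theta_l\mid X_{U_{l-1}})\ge H(S\mid X_{U_{l-1}},X_{u_l})=1$, and
\[
H(X_p\mid X_{U_{l-1}})=H(\theta_l\mid X_{U_{l-1}})+H(X_p\mid X_{U_{l-1}},\theta_l)\ge1+H(X_p\mid X_{U_l}).
\]
Adding these inequalities gives $H(X_p\mid X_Q)\ge t+H(X_p\mid X_{U_t})$. Finally,
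\[
H(X_p\mid X_{U_t})\ge I(X_p;S\mid X_{U_t})=1-H(S\mid X_p,X_{U_t})\ge1-H(S\mid X_p,X_Q)=I(X_p;S\mid X_Q),
\]
and the claim follows from $H(X_p\mid X_Q,S)=H(X_p\mid X_Q)-I(X_p;S\mid X_Q)$.
\end{proof}

\begin{lemma}\label{lem:core-sound}
Consider a scheme for $\Gamma_1$ in which the share of every pin has entropy one. Then $H(X_p)\ge b_p$ for every core party $p$. If all of these are equalities, then the system has a solution.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:tests-sound} throughout. The inequalities come from (T0). Assume that they are equalities.

In (T1) the set $Q\cup\{A_e\}$ is authorized, so $H(X_{A_e}\mid X_Q)=1+H(X_{A_e}\mid X_Q,S)\ge3$. Thus $X_{A_e}$ is independent of $(X_{D_e},X_{\mathcal R})$. By (T2) we have $I(X_{D_e};X_{\mathcal R})\le1$. For each $e=(j,\varepsilon)$, Lemma~\ref{lem:decoder} gives a uniform bit $v_e$ which is a function of $X_{D_e}$ and of $X_R$ for every reader $R$ of $j$. Define $m_j=v_{j,0}$ and $w_j=v_{j,0}+v_{j,1}$.

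In (T3) and (T4) we have $t=H(X_p)$, so $X_p$ is independent of $X_Q$. By (T4), the bit $v_{j,1}$ is independent of $(v_{j,0},w_J)$ for $J=\varnothing$ and for $j\in\ind(J)$. So the $w_j$ are uniform and satisfy (S1). By (T3), each of $v_{j,0}$ and $v_{j,1}$ is uniform given all the bits $v_{i,\varepsilon}$ with $i\ne j$. A distribution on $\F^2$ with uniform marginals is invariant under flipping both coordinates. Therefore the distribution of $(m,w)$ is invariant under flipping any one $m_j$. In other words, $m$ is uniform and independent of $w$.

Let $\delta=\FUN(J;k)$. By (T5) and the chain rule, $H(X_{\mathcal R_\delta}\mid X_{\mathcal D})\ge2|J|-1$, while $H(X_{\mathcal R_\delta})\le4|J|$. The tuple $(m_J,m_k,w_J,w_k)$ is a function of $X_{\mathcal R_\delta}$ and of $X_{\mathcal D}$. So
\[
|J|+1+H(w_J,w_k)\le I(X_{\mathcal R_\delta};X_{\mathcal D})\le2|J|+1.
\]
Since $H(w_J)=|J|$, the bit $w_k$ is a function of $w_J$. This is (S2).
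\end{proof}

\subsection*{Padding}
It remains to use up the difference between each budget and $c$. The following structure will take away one bit from a chosen party $p$. Its second property is the one on which Csirmaz's lower bound~\cite{csirmaz} rests. We need that bound to be attained exactly.

\begin{lemma}\label{lem:pad}
There are an access structure $\Delta$ on parties $\{p\}\cup P\cup\{h_1,\dots,h_m\}$, where $m=c|P|+1$, and sets $B_1,\dots,B_m\subseteq\{p\}\cup P$, such that:
\begin{enumerate}
\item $\Delta$ has a scheme with one bit for $p$ and for each $h_l$, and $c$ bits for each party in $P$;
\item $B_l\cup\{h_l\}\in\Delta$ and $B_l\cup\{h_1,\dots,h_{l-1}\}\notin\Delta$ for every $l$;
\item $\{p,h_1,\dots,h_m\}\notin\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take independent uniform bits $x_{abi},y_{abi},z_{abi}$ for $a,b,i\in\{1,\dots,c\}$, and one more bit $z_0$, which is held by $p$. The set $P$ has $3c^2$ parties, named $(a,b,*)$, $(*,b,i)$ and $(a,*,i)$. They hold, respectively, the $c$ bits $x_{abi}$, $y_{abi}$ and $z_{abi}$ that match their names. Call the $x$- and $y$-bits \emph{left} and the $z$-bits \emph{right}. The bits with given $a,b$ form a \emph{cell}.

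Join the bits into a tree by adding edges one at a time, in four rounds:
\[
\text{all }x_{abi}z_{abi};\qquad\text{all }y_{abi}z_{abi};\qquad\text{all }y_{abi}z_{ab1}\text{ with }i\ge2;\qquad\text{all }x_{ab1}z_0.
\]
There are $3c^3=m-1$ edges, each between a left and a right bit. For $l<m$, let $\varphi_l$ be the sum of the two ends of the $l$-th edge, and let $B_l$ consist of the two parties holding them. Let $\varphi_m=x_{111}$ and $B_m=\{(1,1,*)\}$. Give $S+\varphi_l$ to $h_l$.

All shares are linear functions of independent uniform bits. So each set of parties either determines $S$ or has a view independent of it. Let $\Delta$ consist of the sets that determine $S$. Then the first property holds and $B_l\cup\{h_l\}\in\Delta$. To show that a set $B\cup\{h_1,\dots,h_l\}$ is unauthorized, it suffices to find an assignment to the bits which is zero on the bits of $B$ and makes $\varphi_1=\dots=\varphi_l=1$. Adding this assignment and flipping $S$ does not change the view of the set.

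Let $l<m$. We claim that the first $l-1$ edges do not connect a bit of one party of $B_l$ to a bit of the other. In the first three rounds all edges lie within cells, and only one cell contains bits of both parties. In the first round, the only bit of the right party in that cell is still isolated. In the second and third rounds, each party has just one bit in that cell, and these are the ends of the new edge of the tree. In the fourth round, the cell of the left party is not yet connected to $z_0$. This proves the claim.

On each component of the first $l-1$ edges, we can therefore assign $0$ to one side and $1$ to the other so that all bits of $B_l$ get $0$. This proves the second property for $l<m$. For $l=m$, assign $0$ to all left bits and $1$ to all right bits. For the third property, assign $1$ to all left bits and $0$ to all right bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
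To each core party or pin $p$, attach $c-b_p$ copies of $\Delta$, with $p$ as the distinguished party and all other parties new. Let $\Gamma_2$ be generated by $\Gamma_1$ and these copies. As $\Delta$ depends only on $c$, we have a generating family of polynomial size, from which we keep the minimal sets.

If the system has a solution, share $S$ with the schemes of Lemmas~\ref{lem:tests-complete} and~\ref{lem:pad}, using independent randomness for each of them. This is a scheme for $\Gamma_2$ with shares of size at most $c$.

Conversely, take a scheme for $\Gamma_2$ with shares of size at most $c$. Let $\mathcal H$ be the set of the parties $h_l$ of all the copies. Fix one copy, attached to $p$, and let $Z$ be the tuple of shares of any set of parties of $\mathcal H$ from other copies. Write $Z_l=(Z,X_{h_1},\dots,X_{h_l})$ and $\Theta=(S,X_p,X_P)$. No single party is authorized in $\Gamma_1$. So the last two properties in Lemma~\ref{lem:pad} imply that $S$ is independent of $(X_{B_l},Z_{l-1})$, and also of $(X_p,Z_m)$. Hence
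\[
H(\Theta\mid Z_{l-1})-H(\Theta\mid Z_l)=I(\Theta;X_{h_l}\mid Z_{l-1})\ge I(S;X_{h_l}\mid X_{B_l},Z_{l-1})=1.
\]
Summing over $l$, we obtain
\[
1+H(X_p\mid Z_m)=H(S,X_p\mid Z_m)\le H(\Theta\mid Z)-m\le1+H(X_p\mid Z)+c|P|-m=H(X_p\mid Z).
\]
Applying this in turn to the $c-b_p$ copies attached to $p$ gives
\begin{equation}\label{eq:average}
H(X_p\mid X_{\mathcal H})\le b_p\qquad\text{for every core party or pin }p.
\end{equation}

If $U$ is an unauthorized set of $\Gamma_1$, then $U\cup\mathcal H\notin\Gamma_2$, by the third property in Lemma~\ref{lem:pad}. So conditioning on any value $\eta$ of $X_{\mathcal H}$ leaves $S$ uniform and gives a scheme for $\Gamma_1$. In each of these schemes the pins have entropy at least one, by Lemma~\ref{lem:tests-sound}. By~\eqref{eq:average}, they have entropy exactly one for every $\eta$. Lemma~\ref{lem:core-sound} then gives $H(X_p\mid X_{\mathcal H}=\eta)\ge b_p$ for all core parties $p$ and all $\eta$, and~\eqref{eq:average} again forces equality. By the same lemma, the system has a solution.
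\end{proof}

\end{document}
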